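\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimB}{\dim_{\mathrm B}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Talbot profiles for polynomial dispersion]{The Hausdorff dimension of Talbot profiles for almost every polynomial dispersion relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

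\begin{document}

\begin{abstract}
We study periodic solutions of linear equations with a polynomial dispersion relation and discontinuous initial data. At typical times their graphs are expected to have dimension $3/2$, whatever the order of the equation. We prove this for Hausdorff dimension in every degree $d\ge3$, for every leading coefficient and almost every choice of the lower coefficients. The result covers the real part, the imaginary part and the density of the solution, for every piecewise $C^1$ datum with a jump. No condition is placed on the number, positions or sizes of the jumps.

The proof uses only fourth moments and the invariance of the family of polynomial phases under integer shifts. On a short interval, a shift acts as an explicit linear perturbation with a smaller remainder. An identity for this perturbation shows that the local dimension of the distribution of values doubles when the range of scales is enlarged, until it reaches one.
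\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A periodic wave with a jump evolves in two very different ways under a dispersive equation. At resonant times it is a finite superposition of translates of itself. At typical times it is continuous and its graph is a fractal. This paper determines the Hausdorff dimension of that graph for almost every polynomial dispersion relation of any given order.

\subsection{Polynomial dispersion and the Talbot effect}

Write $\T=\R/\Z$ and $e(x)=e^{2\pi\ii x}$. For a real polynomial $\omega$, the solution of
\begin{equation}\label{eq:pde}
 \partial_tu=2\pi\ii\,\omega\Bigl(\frac{\partial_x}{2\pi\ii}\Bigr)u,
 \qquad u(0,\cdot)=g,\qquad x\in\T,
\end{equation}
is $u(t,\cdot)=u_{t\omega}$, where
\begin{equation}\label{eq:series}
 u_P(x)=\sum_{n\in\Z}\widehat g(n)\,e\bigl(P(n)+nx\bigr).
\end{equation}
We sum this series over $|n|\le2^j$ and let $j\to\infty$. We call $g$ a \emph{jump datum} if, for $n\ne0$,
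\begin{equation}\label{eq:data}
 \widehat g(n)=\frac{A(n)}{2\pi\ii n}+r_n,\qquad
 A(n)=\sum_{s=1}^p\gamma_se(-nz_s),\qquad
 \sum_{n\ne0}|n|^{2\sigma}|r_n|^2<\infty,
\end{equation}
with $p\ge1$, distinct points $z_s\in\T$, nonzero $\gamma_s\in\C$, and some $\sigma\in(1/2,1]$. Every piecewise $C^1$ function with at least one jump is a jump datum.

Berry and Klein \cite{BK} described the fractal profiles in the optical Talbot effect. Berry \cite{Berry} predicted the dimension $3/2$ for the graphs of $\re u$, $\im u$ and $|u|^2$ for the Schr\"odinger equation. Oskolkov \cite{Osk} had proved that \eqref{eq:series} is continuous for data of bounded variation when $P$ has an irrational coefficient of degree at least two. Olver \cite{Olver} and Chen and Olver \cite{CO} observed the same contrast between revivals and fractal profiles for equations of higher order, and raised the problem of analyzing these profiles rigorously.

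\subsection{The dimension problem}

The classical results concern upper box dimension. For $\omega(n)=n^2$, Rodnianski \cite{Rod} obtained the value $3/2$ at almost every time for at least one of the real and imaginary parts. Chousionis, Erdo\u gan and Tzirakis \cite{CET} treated the density for step functions with rational jumps. For $\omega(n)=n^d$ they obtained the lower and upper bounds $1+2^{1-d}$ and $2-2^{1-d}$. Erdo\u gan and Shakan \cite{ES} studied general integer polynomials and other dispersion relations by exponential sum estimates.

Box dimension depends only on the size of the oscillations of a function. Hausdorff dimension also depends on how its values are distributed, and it can be strictly smaller \cite{PU}. It has been computed for series with independent random phases by Hunt \cite{Hunt} and by Lai, Lau and Zhang \cite{LLZ}, and for Weierstrass-type functions by Shen \cite{Shen} and Ren and Shen \cite{RS}. The series \eqref{eq:series} is not lacunary, and all its phases are determined by finitely many numbers. To our knowledge, the Hausdorff dimension of its fractal graphs has not been determined in any degree $d\ge3$.

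\subsection{Main results}

For $f:\T\to\R$ and $E\subset[0,1)$, put $\Gamma_f(E)=\{(x,f(x)):x\in E\}$. We write $\dimH$ and $\dimB$ for Hausdorff and box dimension.

\begin{theorem}\label{thm:talbot}
Let $g$ be a jump datum, let $d\ge3$, and let $b_d\in\R$. Consider \eqref{eq:pde} with
\[
 \omega(n)=b_dn^d+b_{d-1}n^{d-1}+\cdots+b_2n^2+b_1n.
\]
For every $t\ne0$, almost every $(b_2,\ldots,b_{d-1})\in\R^{d-2}$ and every $b_1$, the function $u(t,\cdot)$ is continuous, and
\begin{equation}\label{eq:talbot}
 \dimH\Gamma_f(J)=\dimB\Gamma_f(J)=\frac32
\end{equation}
for every nondegenerate interval $J\subset[0,1)$ and each of
\[
 f=\re u(t,\cdot),\qquad f=\im u(t,\cdot),\qquad f=|u(t,\cdot)|^2.
\]
Moreover, for almost every $(b_2,\ldots,b_{d-1})$ these conclusions hold at almost every time.
\end{theorem}

In degree three only one coefficient is generic. For example, the theorem applies to $\partial_tu+\partial_x^3u-\ii\partial_x^2u=0$ on a circle of almost every length. It does not decide the problem for a prescribed polynomial such as $\omega(n)=n^3$.

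Theorem~\ref{thm:talbot} follows from a statement about arbitrary smooth functions of $u$. We identify the gradient of $\Psi:\C\to\R$ with a complex number.

\begin{theorem}\label{thm:main}
Let $g$ be a jump datum, $d\ge3$, $\alpha_d\in\R$ and $\Psi\in C^2(\C,\R)$. Put
\[
 P(n)=\alpha_1n+\cdots+\alpha_dn^d,\qquad f=\Psi\circ u_P.
\]
For almost every $(\alpha_2,\ldots,\alpha_{d-1})$ and every $\alpha_1$, the function $u_P$ is continuous and has the following property. If $E\subset[0,1)$ has positive Lebesgue measure and $\nabla\Psi(u_P(x))\ne0$ on $E$, then
\begin{equation}\label{eq:main}
 \dimH\Gamma_f(E)=\dimB\Gamma_f(E)=\frac32,\qquad \dimH f(E)=1.
\end{equation}
\end{theorem}

\subsection{Mechanism and organization}

The substitution $P(n)\mapsto P(n+q)-P(q)$ fixes the leading coefficient and preserves Lebesgue measure on the others. For suitable integers $q$ it changes an increment $u(y)-u(x)$, up to a rotation and a smaller remainder, by
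\[
 -2\pi\ii q\,G(x,y),\qquad G(x,y)=\int_x^y\bigl(u(y)-u(w)\bigr)\,dw.
\]
Hence a near coincidence $u(x)\approx u(y)$ is unlikely unless $G(x,y)$ is also small. The main step concerns these tangential coincidences. If $(x',y')$ is a second coincidence close to $(x,y)$, then
\[
 G(x',y')-G(x,y)\approx(y-x)\bigl(u(y')-u(y)\bigr).
\]
When the two pairs are at distance $h$, the right side normally has size $h^{1/2}$, while the error has size $h^{3/2}$. So tangency imposes an additional constraint on $u(y')$. This constraint doubles any lower bound already known for the local dimension of the values of $u$, up to the value one. A weak initial bound from fourth moments is enough to start the iteration.

Several ingredients are familiar. The shift on polynomial phases is Furstenberg's skew shift \cite{Fur}, and Forrest \cite{For} used the associated rotational symmetry to study Weyl sums. Counting coincidences on average over a parameter goes back to Kaufman \cite{Kau}. Adding information over short ranges of scales follows the local entropy averages of Hochman and Shmerkin \cite{HS}. The principle that a small perturbation raises a deficient dimension appears, in a different setting, in Wu's projection theorems \cite{Wu}. We use no theorem from these papers. Our external tools are the Nikol'ski\u\i{} and Erd\H os--Tur\'an inequalities and Billingsley's lemma, recalled where they are needed.

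Section~\ref{sec:shift} establishes the moment bounds and the shift identity. Section~\ref{sec:small} derives three estimates for small increments. Section~\ref{sec:info} turns them into inequalities for local information, and Section~\ref{sec:dim} iterates these and proves the theorems. Section~\ref{sec:remarks} gives examples and describes what remains open.

\section{Increments and the shift symmetry}\label{sec:shift}

Fix $g$, $d$, $\alpha_d$ and $\Psi$. Logarithms have base two, and implied constants may depend on $g$ and $\Psi$. We regard $\alpha=(\alpha_1,\ldots,\alpha_{d-1})$ as a uniform random point of $\Omega=\T^{d-1}$, and write $u=u_P$ and $\|\cdot\|_r=\|\cdot\|_{L^r(\Omega)}$.

Lemma~\ref{lem:osc} shows that $u$ is almost surely bounded. By using a sequence of cutoffs, we may therefore assume that $\Psi$ has compact support. Then $\Psi$ and $\nabla\Psi$ are Lipschitz.

\subsection{Moments and oscillation}

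The variables $\xi_n=e(P(n))$ are orthonormal. An unordered pair of integers is determined by its sum and its sum of squares. Integration in $\alpha_1$ and $\alpha_2$ therefore gives
\begin{equation}\label{eq:fourth}
 \EE\,\xi_a\xi_b\overline{\xi_{a'}\xi_{b'}}=
 \begin{cases}1,&\{a,b\}=\{a',b'\},\\0,&\text{otherwise}.\end{cases}
\end{equation}
In particular, $\|\sum c_n\xi_n\|_4^4\le2(\sum|c_n|^2)^2$.

On $[0,1]$ write $u=Z+V$, where
\[
 Z(x)=A(0)x+\sum_{n\ne0}\frac{A(n)\xi_n}{2\pi\ii n}e(nx).
\]
Then $Z(y)-Z(x)=\sum_nA(n)\xi_n\int_x^ye(nw)\,dw$. Parseval's identity and \eqref{eq:data} give
\begin{equation}\label{eq:increments}
 \|Z(y)-Z(x)\|_4\lesssim|x-y|^{1/2},\qquad
 \|V(y)-V(x)\|_2\lesssim|x-y|^{\sigma}.
\end{equation}

\begin{lemma}\label{lem:osc}
Almost surely, \eqref{eq:series} converges uniformly. For every interval $J\subset[0,1]$, the diameter $\osc_Ju$ of $u(J)$ satisfies
\[
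 \|\osc_Ju\|_2\lesssim|J|^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $Z_j$ be the part of $Z$ with $2^{j-1}<|n|\le2^j$. Nikol'ski\u\i's inequality for trigonometric polynomials gives $\sup|Z_j|^4\lesssim2^j\int_0^1|Z_j|^4$. Hence $\EE\sup|Z_j|^4\lesssim2^{-j}$. Since $\sum|r_n|<\infty$, this proves uniform convergence.

Divide $J$ into $2^r$ equal intervals. By \eqref{eq:increments}, the largest increment of $u$ across one of them has $L^2(\Omega)$ norm
\[
 \lesssim2^{r/4}(2^{-r}|J|)^{1/2}+2^{r/2}(2^{-r}|J|)^\sigma.
\]
The oscillation is at most twice the sum of these largest increments over $r\ge0$. The sum of the bounds is $O(|J|^{1/2})$ because $\sigma>1/2$.
\end{proof}

\subsection{Modulated increments}

For $x,y\in[0,1]$, in either order, and $\lambda\in\R$, define
\begin{equation}\label{eq:Dlambda}
 \begin{split}
 D_\lambda(x,y)={}&e(-\lambda(y-x))\bigl(u(y)-u(x)\bigr)\\
 &+2\pi\ii\lambda\int_x^ye(-\lambda(w-x))\bigl(u(w)-u(x)\bigr)\,dw.
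 \end{split}
\end{equation}
This is $\int_x^ye(-\lambda(w-x))\,du(w)$, integrated by parts. Put
\begin{equation}\label{eq:DG}
 D=D_0=u(y)-u(x),\qquad G(x,y)=\int_x^y\bigl(u(y)-u(w)\bigr)\,dw.
\end{equation}
Differentiating \eqref{eq:Dlambda} gives $\partial_\lambda D_\lambda|_{\lambda=0}=-2\pi\ii G$ and
\begin{equation}\label{eq:derivatives}
 |\partial_\lambda^rD_\lambda|
 \le(2\pi|x-y|)^r\bigl(1+r+2\pi|\lambda||x-y|\bigr)\osc_{[x,y]}u.
\end{equation}
Let $D^Z_\lambda$ and $D^V_\lambda$ be the contributions of $Z$ and $V$. Passing to the limit from partial sums, we have in $L^2(\Omega)$
\begin{equation}\label{eq:DZ}
 D^Z_\lambda=\sum_nA(n)\xi_n\int_x^ye(-\lambda(w-x))e(nw)\,dw.
\end{equation}
By \eqref{eq:increments},
\begin{equation}\label{eq:DV}
 \|D^V_\lambda\|_2\lesssim(1+|\lambda||x-y|)\,|x-y|^\sigma.
\end{equation}

For $q\in\Z$, let $\tau^q:\Omega\to\Omega$ replace $P(n)$ by $P(n+q)-P(q)$. This is an affine map with a unipotent integer linear part, so it preserves $\PP$. Also $\tau^{q+q'}=\tau^q\tau^{q'}$. Put
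\[
 \|q\|_g=\max_s\operatorname{dist}(qz_s,\Z).
\]

\begin{lemma}\label{lem:shift}
If $|x-y|\le h$ and $q\in\Z$, then
\[
 \bigl\|D\circ\tau^q-e(-P(q)-qx)D_q\bigr\|_2
 \lesssim\|q\|_g\,h^{1/2}+(1+|q|h)h^\sigma.
\]
\end{lemma}

\begin{proof}
Shifting the summation index in \eqref{eq:DZ} gives
\[
 D^Z_0\circ\tau^q=e(-P(q)-qx)\sum_nA(n-q)\xi_n\int_x^ye(-q(w-x))e(nw)\,dw.
\]
Now use $|A(n-q)-A(n)|\lesssim\|q\|_g$, Parseval's identity and \eqref{eq:DV}.
\end{proof}

The next lemma provides shifts of nearly every size for which $\|q\|_g$ is small. It is the reason why no Diophantine condition on the jumps is needed.

\begin{lemma}\label{lem:bohr}
Let $0<\eps<1/2$. For all but at most $2p\log(1/\eps)$ integers $\nu\ge1$, there is an integer $q\in[2^\nu,2^{\nu+1}]$ with $\|q\|_g\le\eps$.
\end{lemma}

\begin{proof}
Put $z=(z_1,\ldots,z_p)$ and
\[
 U_\nu=\bigcup_{0\le n\le2^{\nu-1}}\bigl(nz+[0,\eps]^p\bigr)\subset\T^p.
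\]
The volumes $|U_\nu|$ are nondecreasing and lie in $[\eps^p,1]$. Hence $|U_{\nu+2}|<2|U_\nu|$ for all but at most $2p\log(1/\eps)$ values of $\nu$. Both $U_\nu$ and $U_\nu+3\cdot2^{\nu-1}z$ lie in $U_{\nu+2}$, so for such $\nu$ they intersect. This gives $q=3\cdot2^{\nu-1}+n-n'$ with $|n-n'|\le2^{\nu-1}$ and $\|q\|_g\le\eps$.
\end{proof}

\section{Three estimates for small increments}\label{sec:small}

\subsection{Admissible levels}

An interval of \emph{level $i$} is an interval $[a4^{-i},(a+1)4^{-i})\subset[0,1)$ with $a\in\Z$. Let $N$ be a large integer. We call a level $i\in[N,2N]$ \emph{admissible} if, for every integer $\nu$ with $|\nu-2i|\le2N^{1/3}$, there is an integer $q$ such that
\begin{equation}\label{eq:q}
 2^\nu\le q\le2^{\nu+1},\qquad\|q\|_g\le2^{-\sqrt N}.
\end{equation}
By Lemma~\ref{lem:bohr}, only $O(N^{5/6})$ levels in $[N,2N]$ are not admissible.

Throughout this section, $Q$ is an interval of admissible level $i$, its length is $h=4^{-i}$, and $x,y\in Q$ are fixed. Put $\eps_N=2^{-N^{1/5}}$, and call an event \emph{negligible} if it has probability $O(\eps_N)$.

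Let $q$ be as in \eqref{eq:q} and let $1\le l\le1/\eps_N$. For the shift $lq$, the bound in Lemma~\ref{lem:shift} is $O(2^{-\sqrt N/2}h^{1/2})$. By Chebyshev's inequality and a union bound, outside a negligible event
\begin{equation}\label{eq:orbit}
 \bigl|D\circ\tau^{lq}-e(-P(lq)-lqx)D_{lq}\bigr|\le\eps_Nh^{1/2}
 \qquad\text{for all }1\le l\le1/\eps_N.
\end{equation}

\subsection{A weak unconditional estimate}

\begin{lemma}\label{lem:weak}
If $1\le\ell\le N^{1/10}$ and $|x-y|\ge2^{-\ell}h$, then
\[
 \PP\bigl(|D|\le2^{1-\ell}h^{1/2}\bigr)\lesssim\ell^{-1/2}.
\]
\end{lemma}

\begin{proof}
Call this event $\cE$. We may assume that $x<y$ and that $\ell$ is large. Put
\[
 h_1=y-x,\qquad M=\lfloor\sqrt\ell\rfloor,\qquad F(\eta)=h_1^{-1/2}D_{\eta/h_1}.
\]

We first show that $F$ is unlikely to be small on all of $[0,M]$. The functions
\[
 \phi_k(w)=h_1^{-1/2}\mathbf 1_{[x,y]}(w)\,e(-k(w-x)/h_1),\qquad1\le k\le M,
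\]
are orthonormal. By \eqref{eq:DZ}, the contribution $F^Z$ of $Z$ to $F$ therefore satisfies
\[
 Y:=\sum_{k=1}^M|F^Z(k)|^2=\sum_{a,b}A(a)\overline{A(b)}\,\Pi_{ab}\,\xi_a\overline{\xi_b},
\]
where $\Pi$ is an orthogonal projection of rank $M$ on $\ell^2(\Z)$. By \eqref{eq:fourth},
\[
 \operatorname{Var}Y=\sum_{a\ne b}|A(a)A(b)\Pi_{ab}|^2\lesssim M.
\]
For large $N$ the functions $\phi_k(\cdot+z_s)$, $1\le s\le p$, have disjoint supports in $\T$. Hence
\[
 \EE Y=\sum_{k=1}^M\int_\T\Bigl|\sum_s\gamma_s\phi_k(w+z_s)\Bigr|^2dw=M\sum_s|\gamma_s|^2.
\]
Chebyshev's inequality, \eqref{eq:DV} and Lemma~\ref{lem:osc} now give a constant $c_0>0$ such that, with probability $1-O(1/M)$,
\begin{equation}\label{eq:nondegenerate}
 \max_{[0,M]}|F|\ge c_0,\qquad\osc_{[x,y]}u\le Mh_1^{1/2}.
\end{equation}

Assume \eqref{eq:nondegenerate}, and put $r=50M$. By \eqref{eq:derivatives}, $|F^{(r)}|\lesssim M^2(2\pi)^r$ on $[0,M]$. Suppose that $|F|\le2^{2-\ell/2}$ at $r$ points of $[0,M]$ whose mutual distances are at least $1/(4M)$. Lagrange interpolation of $\re F$ and $\im F$ at these points gives
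\[
 \max_{[0,M]}|F|\lesssim M^2\frac{(2\pi M)^r}{r!}+r(4M^2)^r2^{-\ell/2}.
\]
The first term is at most $M^22^{-r}$, and the second is $2^{-\ell/2+O(\sqrt\ell\log\ell)}$. For large $\ell$ this contradicts \eqref{eq:nondegenerate}. So there are fewer than $50M$ such points.

Choose $q$ as in \eqref{eq:q} with $1/(4M)\le qh_1\le1/M$. For $1\le l\le M^2$, the points $lqh_1$ lie in $[0,M]$. If \eqref{eq:orbit} holds and $\tau^{lq}\alpha\in\cE$, then $|F(lqh_1)|\le2^{2-\ell/2}$. Since $\tau$ preserves $\PP$,
\[
 M^2\PP(\cE)=\EE\,\#\{1\le l\le M^2:\tau^{lq}\alpha\in\cE\}
 \le50M+M^2\cdot O(1/M+\eps_N).
\]
This proves the lemma.
\end{proof}

\subsection{Transversal increments}

In the next two lemmas, $\delta,\rho\in[2^{-N^{1/10}},1]$. In particular $\eps_N\le\delta$.

\begin{lemma}\label{lem:transversal}
One has
\[
 \PP\bigl(\osc_Qu\le Nh^{1/2},\ |D|\le\delta h^{1/2},\ |G|\ge\rho h^{3/2}\bigr)
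 \lesssim\frac{N\delta}{\rho^2}.
\]
\end{lemma}

\begin{proof}
Call this event $\cE$. By \eqref{eq:derivatives}, there is an absolute constant $C_1\ge1$ such that, on $\cE$,
\[
 |D_\lambda-D+2\pi\ii\lambda G|\le C_1N(\lambda h)^2h^{1/2},
 \qquad0\le\lambda h\le1.
\]
Thus, on $\cE$, whenever $\delta/\rho\le\lambda h\le\rho/(C_1N)$,
\begin{equation}\label{eq:escape}
 |D_\lambda|\ge\bigl((2\pi-1)\rho\lambda h-\delta\bigr)h^{1/2}\ge4\delta h^{1/2}.
\end{equation}
Choose $q$ as in \eqref{eq:q} with $\delta/\rho\le qh\le4\delta/\rho$, and put $L=\lfloor\rho/(C_1Nqh)\rfloor\le1/\delta$. Let $\cE'$ be the part of $\cE$ on which \eqref{eq:orbit} holds. By \eqref{eq:escape}, $\tau^{lq}\cE'$ is disjoint from $\cE$ for $1\le l\le L$. Hence the sets $\tau^{lq}\cE'$, $0\le l\le L$, are pairwise disjoint, and
\[
 \PP(\cE')\le\frac1{L+1}\le\frac{4C_1N\delta}{\rho^2}.
\]
The event $\cE\setminus\cE'$ is negligible.
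\end{proof}

\subsection{The direction of an increment}

The last estimate uses shifts much smaller than $1/h$. They barely change $|D|$, but they rotate $D$ relative to $\nabla\Psi(u(x))$.

\begin{lemma}\label{lem:direction}
One has
\[
 \PP\bigl(|\nabla\Psi(u(x))|\ge1/N,\ |D|\ge\rho h^{1/2},\ |f(y)-f(x)|\le\delta h^{1/2}\bigr)
 \lesssim\frac{N\delta}{\rho}.
\]
\end{lemma}

\begin{proof}
Put $\theta=N\delta/\rho$. We may assume that $\theta$ is small. Let $u_M$ be the sum of the terms of \eqref{eq:series} with $|n|\le M=2^{\lfloor\sqrt N\rfloor}$, and put $v=\nabla\Psi(u_M(x))$. We have $\|u(x)-u_M(x)\|_2\lesssim M^{-1/2}$. So, outside a negligible event,
\[
 |u(x)-u_M(x)|\le\eps_N^3,\qquad|D|\le h^{1/2}/\eps_N.
\]
Taylor's formula then gives $f(y)-f(x)=\re(\overline vD)+O(\eps_N^2h^{1/2})$. It is therefore enough to bound the probability of
\[
 \cE=\bigl\{|v|\ge1/(2N),\ |D|\ge\rho h^{1/2},\ |\re(\overline vD)|\le2\delta h^{1/2}\bigr\}.
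\]
Normalize arguments by $z=|z|e(\arg z)$, with $\arg0=0$. On $\cE$,
\begin{equation}\label{eq:orthogonal}
 \arg v=\arg D\pm\tfrac14+O(\theta)\pmod1.
\end{equation}

Choose $q$ as in \eqref{eq:q} with $\nu=2i-\lfloor N^{1/3}\rfloor$, and put $L=\lfloor1/\eps_N\rfloor$. Then $q\ge2^N$. By \eqref{eq:derivatives} and Lemma~\ref{lem:osc}, outside a negligible event we have both \eqref{eq:orbit} and $|D_{lq}-D|\le\eps_Nh^{1/2}$ for all $l\le L$. In that case, if $\tau^{lq}\alpha\in\cE$, then \eqref{eq:orthogonal} gives
\[
 \vartheta_l(\alpha):=\arg v(\tau^{lq}\alpha)+P(lq)+lqx
 =\arg D(\alpha)\pm\tfrac14+O(\theta)\pmod1.
\]
Thus $\vartheta_l(\alpha)$ lies in one of two arcs of length $C\theta$ that do not depend on $l$. Let $K(\alpha)$ be the maximum, over all arcs of this length, of the number of $l\le L$ for which $\vartheta_l(\alpha)$ is in the arc and $|v(\tau^{lq}\alpha)|\ge1/(2N)$. Invariance of $\PP$ gives
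\begin{equation}\label{eq:K}
 \PP(\cE)\le2\,\EE K/L+O(\eps_N).
\end{equation}

For $\beta\in[0,1]$, let $\alpha^\beta$ be obtained by adding $\beta/q$ to $\alpha_1$. This preserves $\PP$. It adds $l\beta$ to $P(lq)$ and changes $v(\tau^{lq}\alpha)$ by $O(M^2/q)$. For every $l$ counted in $K(\alpha^\beta)$, it follows that
\[
 \vartheta_l(\alpha^\beta)=\vartheta_l(\alpha)+l\beta+O(\theta).
\]
The Erd\H os--Tur\'an inequality \cite[Chapter~2]{KN} bounds the discrepancy of the points $\vartheta_l(\alpha)+l\beta$, and yields
\[
 \frac{K(\alpha^\beta)}L\lesssim\theta+\frac1L+
 \sum_{k=1}^L\frac1k\Bigl|\frac1L\sum_{l=1}^Le\bigl(k\vartheta_l(\alpha)+kl\beta\bigr)\Bigr|.
\]
Each inner average has $L^2(d\beta)$ norm $L^{-1/2}$. Integrating in $\beta$ and $\alpha$ gives $\EE K/L\lesssim\theta+L^{-1/2}\log L\lesssim\theta$. Now use \eqref{eq:K}.
\end{proof}

\section{Local information}\label{sec:info}

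From now on, $\PP$ and $\EE$ refer to the uniform measure on pairs $(\alpha,x)\in\Omega\times[0,1)$.

\subsection{Definition and superadditivity}

Let $Q_i(x)$ be the interval of level $i$ containing $x$. Let $S_k(x)$ be the half-open dyadic square of side $2^{-k}$ containing $u(x)$. For $0\le i\le k$, define
\begin{equation}\label{eq:information}
 I(i,k)=-\log\frac{|\{y\in Q_i(x):u(y)\in S_k(x)\}|}{|Q_i(x)|}.
\end{equation}
Define $I_f(i,k)$ in the same way, using $f$ and dyadic intervals of length $2^{-k}$. These random variables are nonnegative, almost surely finite, and nondecreasing in $k$. Our aim is to show that $I_f(i,k)$ is nearly as large as $k-i$.

If $\osc_{Q_j(x)}u\le K2^{-j}$ with $K\ge1$, then $u(Q_j(x))$ meets $O(K^2)$ squares of side $2^{-j}$. Lemma~\ref{lem:osc} therefore gives $\PP(I(j,j)>\lambda)\lesssim K^{-2}+K^22^{-\lambda}$. Taking $K=2^{\lambda/4}$, we obtain
\begin{equation}\label{eq:Ijj}
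 \PP(I(j,j)>\lambda)\lesssim2^{-\lambda/2},\qquad\lambda\ge0.
\end{equation}
The same bound holds for $I_f$, since $\Psi$ is Lipschitz.

\begin{lemma}\label{lem:chain}
For $0\le i\le j\le k$, there is a random variable $\Delta\ge0$ with $\EE\,2^{\Delta/4}\lesssim1$ such that
\[
 I(i,k)\ge I(i,j)+I(j,k)-\Delta.
\]
The same holds for $I_f$.
\end{lemma}

\begin{proof}
Fix $\alpha$. For $r\in\{i,j\}$, let $\pi_r(x)$ be the proportion of $Q_r(x)\cap u^{-1}S_j(x)$ that lies in $u^{-1}S_k(x)$. Then
\[
 I(i,k)=I(i,j)+I(j,k)-I(j,j)-\log(\pi_i/\pi_j).
\]
Conditionally on $Q_j(x)$ and $S_j(x)$, the mean of $\pi_i/\pi_j$ is a sum of the proportions $\pi_i$ over distinct squares. It is therefore at most one, and $\PP(\log(\pi_i/\pi_j)>\lambda)\le2^{-\lambda}$. Put $\Delta=I(j,j)+\log_+(\pi_i/\pi_j)$. By \eqref{eq:Ijj}, $\PP(\Delta>\lambda)\lesssim2^{-\lambda/3}$. The proof for $I_f$ is identical.
\end{proof}

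\subsection{Counting coincidences}

Call $x$ \emph{regular at level $j$} if
\[
 \osc_{Q_j(x)}u\le N2^{-j},\qquad I(j,j)\le3\log N.
\]
By Lemma~\ref{lem:osc} and \eqref{eq:Ijj}, this fails with probability $O(1/N)$.

Fix $\alpha$, levels $i<j<k$, and an interval $Q$ of level $i$. Let $\mu$ be normalized Lebesgue measure on $Q$. We call the subintervals of $Q$ of level $j$ its \emph{children}. For a measurable set $F\subset Q$, a \emph{coincidence} is a pair $(x,y)\in F^2$ with $S_k(x)=S_k(y)$.

\begin{lemma}\label{lem:count}
With this notation, the following statements hold.
\begin{enumerate}
\item[(i)] If $I(i,k)\le t$ on $F$, the coincidences have $\mu\times\mu$ measure at least $2^{-t}\mu(F)^2$.
\item[(ii)] Suppose that $I(j,k)\ge c$ on $F$. For each $y$ and each child $Q'$, the points $x\in Q'$ for which $(x,y)$ is a coincidence fill a proportion at most $2^{-c}$ of $Q'$.
\item[(iii)] Suppose that every point of $F$ is regular at level $j$ and satisfies $I(i,j)\ge a$. Let $Q'$ be a child meeting $F$. The children that contain some $y\in F$ with $\operatorname{dist}(u(y),u(Q'))\le2^{-j}$ have total $\mu$ measure $O(N^52^{-a})$.
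\end{enumerate}
Statements \textup{(i)} and \textup{(ii)} also hold for $I_f$, with coincidences defined using $f$.
\end{lemma}

\begin{proof}
In (i), every square $S_k(x)$ with $x\in F$ satisfies $\mu(u^{-1}S_k(x))\ge2^{-t}$. There are at most $2^t$ such squares, so the claim follows from the Cauchy--Schwarz inequality. Statement (ii) follows from \eqref{eq:information}.

In (iii), regularity shows that $S_j(y)$ is one of $O(N^2)$ squares. Each square $S$ that occurs satisfies $\mu(u^{-1}S)\le2^{-a}$. If a child contains $y\in F$ with $S_j(y)=S$, then at least a proportion $N^{-3}$ of that child lies in $u^{-1}S$. So the children associated with $S$ have total measure at most $N^32^{-a}$.
\end{proof}

\subsection{The gain from tangency}

The next inequality is the main step. Its last expression exceeds the bound of Lemma~\ref{lem:chain} by the term $I(j,j+m)$.

\begin{proposition}\label{prop:gain}
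Let $i$ be admissible, $m\ge1$, $j=i+m$, and $7m\le k-i\le N^{1/10}$. With probability $1-O(1/N)$,
\begin{equation}\label{eq:gain}
 \begin{split}
 I(i,k)\ge\min\bigl\{&k-i-6m,\ \ m+I(j,k),\\
 &I(i,j)+I(j,j+m)+I(j,k)\bigr\}-16\log N.
 \end{split}
\end{equation}
\end{proposition}

\begin{proof}
Fix an interval $Q$ of level $i$ and length $h$. For integers $a,b,c\in[0,N]$, put
\[
 t=\min\{k-i-6m,\ m+c,\ a+b+c\}-15\log N.
\]
Let $F$ be the set of $x\in Q$ that are regular at levels $i$ and $j$, satisfy $I(i,k)\le t$, and for which the integer parts of
\[
 \min\{I(i,j),N\},\qquad\min\{I(j,j+m),N\},\qquad\min\{I(j,k),N\}
\]
are $a,b,c$. A point of $Q$ that is regular at both levels and violates \eqref{eq:gain} lies in one of these $(N+1)^3$ sets. It suffices to prove that $\EE\mu(F)^2\lesssim N^{-8}$. We divide the coincidences into three classes.

\emph{Transversal pairs.} These are the coincidences with $|G(x,y)|\ge2^{-3j}$. Apply Lemma~\ref{lem:transversal} with $\delta=2^{1-(k-i)}$ and $\rho=2^{-3m}$. By Fubini's theorem, their expected measure is
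\[
 O\bigl(N2^{-(k-i-6m)}\bigr).
\]

\emph{Close pairs.} These are the coincidences with $|x-y|\le2^{-m}h$. For each $y$, the children within that distance have total measure $O(2^{-m})$. By Lemma~\ref{lem:count}(ii), the close pairs have measure $O(2^{-m-c})$.

\emph{Tangential pairs.} These are the remaining coincidences. Let $(x,y)$ and $(x',y')$ be two of them in the same product $Q'\times Q''$ of children. From \eqref{eq:DG} we have the identity
\begin{equation}\label{eq:contact}
 \begin{split}
 G(x',y')-G(x,y)={}&(y-x)\bigl(u(y')-u(y)\bigr)\\
 &+\int_y^{y'}\bigl(u(y')-u(w)\bigr)dw-\int_x^{x'}\bigl(u(y')-u(w)\bigr)dw.
 \end{split}
\end{equation}
Both children have length $2^{-2j}$, the oscillation of $u$ on each is at most $N2^{-j}$, and $|u(x')-u(y')|\le2^{-j}$. Hence both integrals are $O(N2^{-3j})$. The left side has modulus at most $2\cdot2^{-3j}$, and $|y-x|>2^{-m-2i}$. It follows that
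\[
 |u(y')-u(y)|\lesssim N2^{-3j+m+2i}=N2^{-(j+m)}.
\]
So the second coordinates of all tangential pairs in $Q'\times Q''$ are mapped by $u$ into $O(N^2)$ squares of side $2^{-(j+m)}$. Since $I(j,j+m)\ge b$ on $F$, they fill a proportion $O(N^22^{-b})$ of $Q''$. By Lemma~\ref{lem:count}(ii), the tangential pairs fill a proportion $O(N^22^{-b-c})$ of $Q'\times Q''$. By Lemma~\ref{lem:count}(iii), their total measure is $O(N^72^{-a-b-c})$.

Combining the three bounds with Lemma~\ref{lem:count}(i), we obtain
\[
 \EE\mu(F)^2\lesssim2^t\bigl(N2^{-(k-i-6m)}+2^{-m-c}+N^72^{-a-b-c}\bigr)\lesssim N^{-8}.\qedhere
\]
\end{proof}

\subsection{Transfer to a real observable}

Let $\mathcal G_N$ be the event $|\nabla\Psi(u(x))|\ge1/N$.

\begin{proposition}\label{prop:transfer}
Let $i$ be admissible, $m\ge1$, $j=i+m$, and $2m\le k-i\le N^{1/10}$. On $\mathcal G_N$, outside an event of probability $O(1/N)$,
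\[
 I_f(i,k)\ge\min\bigl\{k-i-m,\ I(i,j)+I_f(j,k)\bigr\}-16\log N.
\]
\end{proposition}

\begin{proof}
Fix $Q$ of level $i$ and integers $a,c\in[0,N]$, and put
\[
 t=\min\{k-i-m,\ a+c\}-15\log N.
\]
Let $F$ be the set of $x\in Q$ that are regular at level $j$, satisfy $\mathcal G_N$ and $I_f(i,k)\le t$, and for which $\min\{I(i,j),N\}$ and $\min\{I_f(j,k),N\}$ have integer parts $a$ and $c$. Consider coincidences defined using $f$.

Those with $|u(x)-u(y)|\ge2^{-j}$ have expected measure $O(N2^{-(k-i-m)})$. This is Lemma~\ref{lem:direction} with $\delta=2^{-(k-i)}$ and $\rho=2^{-m}$. The others have measure $O(N^52^{-a-c})$, by parts (ii) and (iii) of Lemma~\ref{lem:count}. Part (i) now gives $\EE\mu(F)^2\lesssim N^{-10}$. Summing $\EE\mu(F)\lesssim N^{-5}$ over $a$ and $c$ completes the proof.
\end{proof}

\section{Dimensions of the graph}\label{sec:dim}

\subsection{Iteration over ranges of scales}

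Set
\[
 R=\lceil200\log\log N\rceil,\qquad\ell=2^R,\qquad
 B=\bigl\lfloor2^{\sqrt{\log N}}\bigr\rfloor,\qquad m_r=\ell B^{r+1}.
\]
For large $N$ we have $m_{R+1}\le N^{1/10}$. For $0\le r\le R+1$, a \emph{window of generation $r$} is an interval of integers $W=[i,i+m_r]\subset[N,2N]$ all of whose levels are admissible. Put
\[
 X(W)=\min\Bigl\{1,\frac{I(i,i+m_r)}{m_r}\Bigr\},
\]
and define $X_f(W)$ in the same way using $I_f$. A window of generation $r+1$ splits into $B$ consecutive windows $W_0,\ldots,W_{B-1}$ of generation $r$.

\begin{lemma}\label{lem:base}
For every window $W$ of generation zero,
\[
 \PP\bigl(X(W)<2^{-R}\bigr)\lesssim(\log N)^{-3}.
\]
\end{lemma}

\begin{proof}
Write $W=[i,i+B\ell]$ and $a_s=I(i+s\ell,i+(s+1)\ell)$ for $0\le s<B$. The mean of $2^{-a_s}$ is the probability that two independent points of a random interval of level $i+s\ell$ have values in the same square of side $2^{-i-(s+1)\ell}$. By Lemma~\ref{lem:weak}, it is $O(2^{-\ell}+\ell^{-1/2})$. Hence $\PP(a_s<R/4)\lesssim\ell^{-1/4}$. By Markov's inequality, with probability $1-O(\ell^{-1/4})$ at least half of the $a_s$ are at least $R/4$.

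Repeated use of Lemma~\ref{lem:chain} gives $I(i,i+B\ell)\ge\sum_sa_s-B\overline\Delta$. Here $\overline\Delta$ is an average of errors from that lemma, so $\EE\,2^{\overline\Delta/4}\lesssim1$ by convexity. Thus $\overline\Delta\le R/16$ with probability $1-O(\ell^{-1/64})$.

When both events occur, $I(i,i+B\ell)\ge BR/16\ge B$, and so $X(W)\ge1/\ell$. Finally, $\ell^{-1/64}\le(\log N)^{-3}$.
\end{proof}

\begin{lemma}\label{lem:double}
Let $W$ have generation $r+1$, where $0\le r\le R$, and put $\kappa=(7+16\log N)/B$. Outside an event of probability $O(B/N)$,
\begin{equation}\label{eq:double}
 X(W)\ge\frac1B\sum_{s=0}^{B-1}\min\{1,2X(W_s)\}-\kappa,
\end{equation}
and, on $\mathcal G_N$,
\begin{equation}\label{eq:real}
 X_f(W)\ge\frac1B\sum_{s=0}^{B-1}X(W_s)-\kappa.
\end{equation}
\end{lemma}

\begin{proof}
Write $W=[i,k]$, $m=m_r$, $i_s=i+sm$ and $a_s=I(i_s,i_{s+1})$. By Proposition~\ref{prop:gain}, outside an event of probability $O(B/N)$, for all $0\le s\le B-7$,
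\[
 I(i_s,k)\ge\min\bigl\{(B-s-6)m,\ I(i_{s+1},k)+\min\{m,a_s+a_{s+1}\}\bigr\}-16\log N.
\]
Starting from $I(i_{B-6},k)\ge0$, downward induction gives
\[
 I(i_s,k)\ge\sum_{s'=s}^{B-7}\bigl(\min\{m,a_{s'}+a_{s'+1}\}-16\log N\bigr).
\]
The first entry of the outer minimum causes no loss, since the sum has $B-s-6$ terms, each at most $m-16\log N$. Moreover,
\[
 \frac1m\min\{m,a_s+a_{s+1}\}\ge\frac12\min\{1,2X(W_s)\}+\frac12\min\{1,2X(W_{s+1})\}.
\]
In the sum starting at $s=0$, each index $1,\ldots,B-7$ thus receives full weight. Dividing by $Bm$ and using $m\ge B$ proves \eqref{eq:double}.

The same induction with Proposition~\ref{prop:transfer} gives, on $\mathcal G_N$,
\[
 I_f(i,k)\ge\sum_{s=0}^{B-2}\bigl(\min\{m,a_s\}-16\log N\bigr).
\]
This proves \eqref{eq:real}.
\end{proof}

\begin{proposition}\label{prop:full}
For all large $N$,
\begin{equation}\label{eq:full}
 \EE\Bigl[\mathbf 1_{\mathcal G_N}\Bigl(1-\frac{I_f(N,2N)}N\Bigr)_+\Bigr]\lesssim(\log N)^{-3}.
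\end{equation}
\end{proposition}

\begin{proof}
For $j\ge0$, the function $\varphi_j(t)=\min\{1,2^jt\}$ is nondecreasing, concave and $2^j$-Lipschitz, and $\varphi_j\circ\varphi_1=\varphi_{j+1}$. By \eqref{eq:double},
\[
 \EE\varphi_j(X(W))\ge\frac1B\sum_s\EE\varphi_{j+1}(X(W_s))-2^j\kappa-O(B/N).
\]
Start with a window $W$ of generation $R$, and apply this for $j=0,\ldots,R-1$. At generation zero, Lemma~\ref{lem:base} gives $\varphi_R(X)=1$ with probability $1-O((\log N)^{-3})$. Therefore
\[
 \EE\bigl[1-X(W)\bigr]\lesssim(\log N)^{-3}+2^R\kappa+RB/N\lesssim(\log N)^{-3}.
\]
By \eqref{eq:real}, every window $W$ of generation $R+1$ satisfies
\begin{equation}\label{eq:top}
 \EE\bigl[\mathbf 1_{\mathcal G_N}(1-X_f(W))\bigr]\lesssim(\log N)^{-3}.
\end{equation}

Divide $[N,2N]$ into consecutive intervals of length $m=m_{R+1}$ and one shorter remainder. The remainder and the intervals that contain a non-admissible level have total length $O(N^{5/6+1/10})$. The others are windows. By Lemma~\ref{lem:chain},
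\[
 1-\frac{I_f(N,2N)}N\le O(N^{-1/15})+\frac mN\sum_W\bigl(1-X_f(W)\bigr)+\frac1N\sum\Delta,
\]
where the last sum has at most $N/m$ nonnegative terms of bounded mean. Now \eqref{eq:top} and $m\ge B$ give \eqref{eq:full}.
\end{proof}

\subsection{Proofs of the main theorems}

We use Billingsley's lemma in the following form \cite[Section~1.4]{BP}. Let $\Lambda$ be a finite Borel measure on a Euclidean space, let $b\ge2$ be an integer, and let $C_N(z)$ be the $b$-adic cube of side $b^{-N}$ containing $z$. If
\[
 \liminf_{N\to\infty}\frac{\log\Lambda(C_N(z))}{\log b^{-N}}\ge s
\]
on a Borel set of positive $\Lambda$ measure, then that set has Hausdorff dimension at least $s$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Continuity for almost every $\alpha$ is part of Lemma~\ref{lem:osc}. The same lemma shows that the sum of $\osc_Qf$ over all intervals $Q$ of level $N$ has mean $O(2^N)$. By the Borel--Cantelli lemma, almost surely
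\begin{equation}\label{eq:upper}
 \sum_Q\osc_Qf\le N^22^N\qquad\text{for all large }N.
\end{equation}
The whole graph is then covered by $O(N^28^N)$ squares of side $4^{-N}$. Its upper box dimension is therefore at most $3/2$.

For the lower bound, put $N_s=\lceil2^{\sqrt s}\rceil$. Then $\sum_s(\log N_s)^{-3}<\infty$ and $N_{s+1}/N_s\to1$. If $\nabla\Psi(u(x))\ne0$, then $\mathcal G_N$ holds for all large $N$. By Proposition~\ref{prop:full}, almost every such pair $(\alpha,x)$ satisfies $\liminf_sI_f(N_s,2N_s)/N_s\ge1$. For $N_s\le N<N_{s+1}$, the definition of $I_f$ gives
\[
 I_f(N,2N)\ge I_f(N_s,2N_s)-2(N-N_s).
\]
Hence, for almost every $\alpha$,
\begin{equation}\label{eq:lower}
 \liminf_{N\to\infty}\frac{I_f(N,2N)}N\ge1
 \quad\text{for almost every }x\text{ with }\nabla\Psi(u(x))\ne0.
\end{equation}

Let $\Lambda$ be the image of Lebesgue measure under $x\mapsto(x,f(x))$. The $4$-adic square of side $4^{-N}$ containing $(x,f(x))$ has $\Lambda$ measure exactly $4^{-N}2^{-I_f(N,2N)}$. At the points in \eqref{eq:lower}, this is at most $(4^{-N})^{3/2-o(1)}$. Billingsley's lemma gives $\dimH\Gamma_f(E)\ge3/2$ for every set $E$ in the theorem. Together with the upper bound, this proves the first assertion of \eqref{eq:main}.

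By Lemma~\ref{lem:chain} and the Borel--Cantelli lemma, almost surely
\[
 I_f(0,2N)\ge I_f(0,N)+I_f(N,2N)-O(\log N).
\]
Put $a=\liminf_NI_f(0,N)/N$. By monotonicity, the lower limit along even $N$ is also $a$. At almost every point in \eqref{eq:lower} we therefore have $2a\ge a+1$, and so $a\ge1$. Billingsley's lemma for the image of Lebesgue measure under $f$ gives $\dimH f(E)=1$.

We have proved the conclusions for almost every $\alpha\in\Omega$. Changing $\alpha_1$ only translates $u$ on $\T$, which does not affect them. Thus they hold for almost every $(\alpha_2,\ldots,\alpha_{d-1})$ and every $\alpha_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:talbot}]
Fix $t\ne0$. Under the map $b_j\mapsto\alpha_j=tb_j\bmod1$, null sets have null preimages. Apply Theorem~\ref{thm:main} with $\alpha_d=tb_d$ and $\Psi(z)=\re z$, $\im z$ and $|z|^2$.

The first two gradients never vanish. The third vanishes only at $z=0$. The set $\{u=0\}$ has measure zero, since otherwise its image under $\re u$ would have dimension one. So in each case \eqref{eq:main} applies to a subset of full measure of $J$. Together with \eqref{eq:upper}, this proves \eqref{eq:talbot}.

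Uniform convergence of \eqref{eq:series}, the bounds \eqref{eq:upper} and \eqref{eq:lower}, and the property that $\{u=0\}$ is null are Borel conditions on $(t,b_1,\ldots,b_{d-1})$. They imply \eqref{eq:talbot}, and for each $t\ne0$ they hold for almost every $(b_1,\ldots,b_{d-1})$. Fubini's theorem and translation invariance give the last assertion.
\end{proof}

\section{Examples and concluding remarks}\label{sec:remarks}

\subsection{A third-order Schr\"odinger equation}

Consider
\[
 \partial_tu+\partial_x^3u-\ii\partial_x^2u=0,\qquad x\in\R/L\Z,
\]
with initial value $g(x/L)$, where $g$ is a jump datum. This is a form of the linear part of the Hirota equation. After rescaling space and time, its dispersion relation is
\[
 \omega(n)=n^3-\frac L{2\pi}n^2.
\]
By Theorem~\ref{thm:talbot}, for almost every period $L$ and almost every time, the graphs of $\re u$, $\im u$ and $|u|^2$ have Hausdorff dimension $3/2$ over every interval. The datum may be the indicator function of any proper arc.

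Some parameters must be excluded. If all coefficients of $P$ are rational, then $e(P(n))$ is periodic, and $u_P$ is a finite linear combination of translates of $g$. For a step function $g$, all three graphs then have dimension one.

\subsection{Limits of the method}

The leading coefficient was used only as a constant fixed by the shift, and it may be zero. In particular, the choice $d=3$, $\alpha_3=0$ in Theorem~\ref{thm:main} covers the Schr\"odinger equation at almost every time. The randomness of $\alpha_1$ and $\alpha_2$ supplies \eqref{eq:fourth}. The other lower coefficients are random so that the measure is invariant under the shift.

For a prescribed polynomial $\omega$ of degree at least three, the family of phases $t\omega(n)+nx$ is not invariant under the shift. For the Airy equation, for instance, a shift by $q$ creates the quadratic term $3qtn^2$. That case is not settled here. We also do not determine whether the distribution of the values of $f$ is absolutely continuous, or whether the plane curve $u(\T)$ has Hausdorff dimension two.

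\end{document}
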